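\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\rst}{\llcorner}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial^*}
\newcommand{\fa}{\mathfrak{a}}
\def\madm{m_{\mathrm{ADM}}}
\def\miso{m_{\mathrm{iso}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{outline}{Outline}

\begin{document}

\title[ADM mass under intrinsic flat convergence in all dimensions]{Lower semicontinuity of ADM mass under intrinsic flat volume convergence in all dimensions}
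\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui and Lee proved that total mass cannot increase in a pointed intrinsic flat volume limit of asymptotically flat 3-manifolds with nonnegative scalar curvature and no compact minimal surfaces. They assumed a uniform isoperimetric inequality along the sequence and a $C^0$ asymptotically flat end in the limit. We prove the result in every dimension $n\geq3$, with no isoperimetric hypothesis on the sequence and no manifold structure on the limit. We also show, in every dimension, that it is false without the convergence of volume.
\end{abstract}

\maketitle

\section{Introduction}
The ADM mass of an asymptotically flat manifold is read off at infinity, while pointed convergence sees only bounded regions, so the mass is not continuous. If the scalar curvature is nonnegative and there are no compact minimal hypersurfaces, one expects that mass can only be lost in a limit. For pointed $C^2$ convergence J.~Jauregui proved this in dimension three \cite{Jau}, and up to dimension seven for asymptotically Schwarzschild limits \cite{Jau2}. In dimension three, Jauregui and D.~Lee treated pointed $C^0$ convergence \cite{JL0} and then pointed intrinsic flat volume convergence \cite{JL}, measuring the limit by G.~Huisken's isoperimetric mass \cite{Hui}. Such weak limits are of interest for the stability of the positive mass theorem and for R.~Bartnik's mass-minimization problem, where smooth convergence cannot be expected.

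Three questions are raised in \cite{JL} about its main result (Theorem \ref{thm_JL} below). Is the uniform lower bound on isoperimetric constants needed? Must the limit be a manifold near infinity? Is the convergence of volume needed? We answer all three, and we remove the restriction on the dimension.

\begin{thm}\label{thm1}
Let $n\geq3$, and let $(M_j,g_j,p_j)$ be asymptotically flat $n$-manifolds with nonnegative scalar curvature and no horizons. Suppose they converge in the pointed intrinsic flat volume sense to a complete local integral current space $N$ that is wide at infinity. Then
$$\liminf_{j\to\infty}\madm(M_j,g_j)\geq\miso(N).$$
This applies to every asymptotically flat local integral current space $N$. If $N$ is a smooth asymptotically flat manifold, then $\liminf_j\madm(M_j,g_j)\geq\madm(N)$.
\end{thm}

The terms are defined in sections \ref{sec_bg1} and \ref{sec_bg2}. A horizon is a region bounded by a compact minimal hypersurface, which may have the usual small singular set if $n\geq8$. Wideness says that a cut of bounded area cannot have arbitrarily large volume on both sides. It excludes cylindrical ends and cannot be omitted (Remark \ref{rmk}).

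The convergence of volume, on the other hand, is necessary.

\begin{thm}\label{thm2}
Let $n\geq3$ and $\mu>0$. There are asymptotically flat metrics $g_j$ on $\R^n$ with nonnegative scalar curvature, no horizons, $C^{-1}\delta\leq g_j\leq C\delta$, and $\madm(\R^n,g_j)\to0$, such that $(\R^n,g_j,0)$ converges in the pointed intrinsic flat sense to a smooth asymptotically flat manifold $N$ with $\miso(N)\geq\madm(N)=\mu$.
\end{thm}

For $n=3$ these examples satisfy every hypothesis of \cite{JL} except the convergence of volume. They are built from the drawstrings of D.~Kazaras and K.~Xu \cite{KX}.

The proof in \cite{JL} rests on a quasilocal estimate that comes from inverse mean curvature flow. That estimate is three-dimensional, and its error term depends on the isoperimetric constant. We replace it with the following statement, which needs neither convergence nor the absence of horizons. Throughout, $\omega$ is the area of the unit sphere in $\R^n$.

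\begin{thm}\label{thm3}
Let $(M_j,g_j)$ be asymptotically flat $n$-manifolds with nonnegative scalar curvature whose masses converge to $m<\infty$. There are bounded sets $W_j\subset M_j$ with $\limsup_j|\pd W_j|\leq C(n)m^{\frac{n-1}{n-2}}$ such that the functions
$$\mathcal V_j(r)=\sup\left\{|\Omega\setminus W_j| \;:\; \Omega\subset M_j\text{ bounded},\ |\pd\Omega|\leq\omega r^{n-1}\right\}$$
satisfy
$$\liminf_{j\to\infty}\mathcal V_j(r)\leq\frac{\omega}{n}r^n+\frac{\omega}{2}mr^2+o(r^2)\qquad\text{as }r\to\infty.$$
\end{thm}

Here is the idea of the proof. The minimal graphs of G.~Wang and Y.~Zhang \cite{WZ} give coordinates on $M_j\setminus W_j$ in which the Dirichlet energy of the metric is bounded by the mass. Seen from a large scale, this energy concentrates at a point, and the ADM flux out of that point is some number $m_*$. The strong quantitative isoperimetric inequality bounds the isoperimetric mass of large regions by $\max\{m_*,0\}$. The main difficulty is to show $m_*\leq m$, because the flux is not monotone in the radius and we know nothing about the geometry of $W_j$. We do this by creating a black hole. A conformal change makes the large-scale geometry close to a Schwarzschild space, and we show that it produces a horizon which hides all of the negative scalar curvature that was introduced. The area of the horizon records $m_*$, the mass at infinity records $m$, and the Riemannian Penrose inequality compares them.

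The excision of a region of controlled boundary area goes back to C.~Dong and A.~Song \cite{DS}, whose stability theorem for $m=0$ was extended to all dimensions in \cite{WZ}. For a single smooth manifold of positive mass and dimension $n\geq4$, H.~Yu \cite{Yu} recently proved $\miso=\madm$ using the quantitative isoperimetric inequality. Section \ref{sec_round} is a counterpart of his expansion for metrics that are controlled only in energy. The Penrose inequality also underlies \cite{Jau2}, by a different route that requires $C^2$ convergence. The related local problem of preserving scalar curvature bounds in weak limits is studied in \cite{MY,IF1,IF2}. We use the preprint \cite{WZ}, and for $n\geq8$ also the preprints \cite{BW,BZ} on the positive mass theorem and the Penrose inequality.

\begin{outline}
Sections \ref{sec_bg1} and \ref{sec_bg2} contain definitions and the results we quote. The coordinates are constructed in section \ref{sec_charts}, and areas and volumes are expanded in section \ref{sec_round}. Section \ref{sec_flux} proves $m_*\leq m$. Theorems \ref{thm3} and \ref{thm1} are proved in sections \ref{sec_thm3} and \ref{sec_thm1}, followed by a discussion of the hypotheses. Section \ref{sec_thm2} contains the counterexample.
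\end{outline}

\section{Background I: asymptotically flat manifolds; horizons; prior results}\label{sec_bg1}

We write $|E|_g$ and $|\pd E|_g$ for volume and perimeter, omitting the metric when it is understood. In $\R^n$, unmarked quantities are Euclidean, $B_s(x)$ is a ball, $B_s=B_s(0)$, $B=B_1$, $\Sp=\partial B$, and $\nu$ is the outward unit normal. Constants $c,C>0$ do not depend on the index of a sequence. We set
$$2^*=\frac{2n}{n-2},\qquad\alpha=\frac{2(n-1)}{n-2},\qquad U(k)=\Div k-\nabla\tr k,$$
where $k$ is a symmetric 2-tensor.

\subsection{Asymptotic flatness and horizons}
An \emph{asymptotically flat (AF) manifold} is a smooth, connected, oriented, complete Riemannian $n$-manifold without boundary that has integrable scalar curvature $R_g$ and is diffeomorphic, outside a compact set, to $\R^n$ minus a ball, with $g-\delta=O_2(|x|^{-p})$ for some $p>\frac{n-2}2$. Its mass is
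$$\madm(M,g)=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{\partial B_r}U(g-\delta)\cdot\nu.$$
If $u=1+\fa|x|^{2-n}+\cdots$ at infinity, then $u^{4/(n-2)}g$ has mass $\madm(M,g)+2\fa$.

Large coordinate spheres are mean convex, so truncating a bounded set along one does not increase its perimeter. The minimization problems on AF manifolds that we consider therefore have bounded solutions. In particular, a bounded set $E$ of finite perimeter has an \emph{outermost minimizing hull} $\tilde E$, the largest of the bounded sets of least perimeter containing $E$. We call $E$ \emph{outward-minimizing} if $|\pd\tilde E|=|\pd E|$.

\begin{definition}
A \emph{horizon} in $(M,g)$ is a bounded set of positive volume and finite perimeter that minimizes perimeter in some neighborhood of each point of $M$.
\end{definition}

The boundary of a horizon is a compact minimal hypersurface, smooth off a closed set of dimension at most $n-8$. Conversely, a bounded region with smooth minimal boundary is a horizon. If $E$ is a horizon, so is $\tilde E$. Indeed, if $E'$ differs from $\tilde E$ only in a small ball, then
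$$|\pd E'|+|\pd E|\geq|\pd(E'\cup E)|+|\pd(E'\cap E)|\geq|\pd\tilde E|+|\pd E|.$$

\subsection{Prior results}
The theorem we extend is the following.

\begin{thm}[\cite{JL}]\label{thm_JL}
Let $(M_j,g_j,p_j)$ be AF 3-manifolds with decay rate $p=1$, nonnegative scalar curvature, no compact minimal surfaces, and isoperimetric constants bounded away from zero. If they converge in the pointed intrinsic flat volume sense to a complete AF local integral current space $N$, then $\liminf_j\madm(M_j,g_j)\geq\miso(N)$.
\end{thm}

We now list our tools. The positive mass theorem says that $\madm\geq0$ on an AF manifold with $R_g\geq0$ (see \cite{SY,Lee}, and \cite{BW} for arbitrary $n$). By the Schoen--Yau density theorem (see \cite[Chapter 3]{Lee}), for such a metric and any $\gamma>0$ there is an AF metric $g'$ with $R_{g'}\geq0$, with $(1+\gamma)^{-1}g\leq g'\leq(1+\gamma)g$, and with mass within $\gamma$ of that of $g$, which is \emph{harmonically flat}. This means $g'=\phi^{4/(n-2)}\delta$ near infinity, with $\phi$ harmonic and tending to $1$.

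\begin{thm}[Penrose inequality; \cite{Bray,BL} for $n\leq7$, \cite{BZ} for all $n$]\label{thm_penrose}
If $E$ is a horizon in an AF manifold $(M,g)$ and $R_g\geq0$ outside $E$, then
$$\madm(M,g)\geq\frac12\bigg(\frac{|\pd\tilde E|}{\omega}\bigg)^{2/\alpha}.$$
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{WZ}}]\label{thm_WZ}
There are $\lambda_0>0$ and functions $w_1,\dots,w_n$, smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $3-n$, all depending only on $n$, with the following property. On a harmonically flat AF manifold $(M,g)$ of mass $m$ there are smooth functions $f_1,\dots,f_n$ whose graphs in $M\times\R$ are minimal, with
$$f_a=\lambda_0x_a+mw_a+O_3(|x|^{\frac94-n}).$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FJ}}]\label{thm_FJ}
If $E\subset\R^n$ has finite perimeter and $|E|=|B|$, then after a translation
$$|E\triangle B|^2+\int_{\pd E}\Big|\nu-\frac{x}{|x|}\Big|^2\leq C(n)\left(|\pd E|-\omega\right).$$
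\end{thm}

\section{Background II: local integral current spaces and isoperimetric mass}\label{sec_bg2}

\subsection{Pointed convergence}
We follow \cite{AK,LW,SW} and \cite[section 3]{JL}. A \emph{local integral current space} $N=(X,d,T)$ is a metric space with a locally integral $n$-current $T$ on its completion, such that $X$ is the set where the mass measure $\|T\|$ has positive lower density. On a Riemannian manifold $T$ is given by integration, $\|T\|$ is the volume measure, and $\|\partial(T\rst E)\|$ is the perimeter measure of $E$.

Let $N$ be complete, with base point $o$, and let $T_j$ be the current of $M_j$. Pointed intrinsic flat ($\F$) convergence of $(M_j,g_j,p_j)$ to $N$ means that there are arbitrarily large radii $R$, which we call \emph{admissible}, with the following properties. The ball $B(o,R)$ is precompact. The restrictions $T'=T\rst B(o,R)$ and $T_j'=T_j\rst B(p_j,R)$ are integral currents for large $j$. The closures of these balls embed isometrically in a complete metric space $Z$ in which $p_j\to o$ and $T'_j\to T'$ in the flat distance.

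Pointed intrinsic flat \emph{volume} ($\VF$) convergence requires in addition that $\|T_j'\|(Z)\to\|T'\|(Z)$. Since mass is lower semicontinuous on open sets, this implies
\begin{equation}\label{eq_weak}
\|T_j'\|\to\|T'\|\quad\text{weakly as measures on }Z.
\end{equation}

\subsection{Isoperimetric mass}
Put $\lip f(x)=\lim_{s\to0}\Lip(f|_{B(x,s)})$, which is upper semicontinuous in $x$. As usual on a metric measure space, the perimeter of a bounded Borel set $\Omega\subset X$ is
$$P(\Omega)=\inf\ \liminf_{i\to\infty}\int_X\lip f_i\,d\|T\|.$$
The infimum is over Lipschitz functions $f_i:X\to[0,1]$ of bounded support that converge to $\chi_\Omega$ in $L^1$.

\begin{definition}
If $P(\Omega)=\omega r^{n-1}$ with $0<r<\infty$, set
$$\miso(\Omega)=\frac{2}{\omega r^2}\Big(\|T\|(\Omega)-\frac\omega nr^n\Big).$$
The \emph{isoperimetric mass} $\miso(N)$ is the supremum of $\limsup_i\miso(\Omega_i)$ over all exhaustions of $X$ by bounded open sets of this kind.
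\end{definition}

An \emph{AF local integral current space} \cite{JL} is, outside a compact set $K$, a $C^0$ asymptotically flat Riemannian end on which $d$ is locally the Riemannian distance and $T$ is given by integration. For open $\Omega\supset K$, $P(\Omega)$ is the Riemannian perimeter, so for $n=3$ our definition agrees with that of \cite{JL}. On a smooth AF manifold, coordinate balls show that
\begin{equation}\label{eq_iso_adm}
\miso\geq\madm.
\end{equation}
This was observed by P.~Miao from \cite{FST} for $n=3$; see \cite[Corollary 2.5]{Yu} for $n\geq4$.

\subsection{Spaces that are wide at infinity}
A \emph{part} of $T$ is an integral $n$-current $S$ with $\|S\|+\|T-S\|=\|T\|$.

\begin{definition}\label{def_wide}
$N$ is \emph{wide at infinity} if $\|T\|(X)=\infty$ and for each $A>0$ there is $V>0$ with the following property. Every bounded set lies in a bounded open set $\mathcal U$ such that
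$$\min\{\|S\|(\mathcal U),\|T-S\|(\mathcal U)\}\leq V$$
for all parts $S$ with $\|\partial S\|(\mathcal U)\leq A$.
\end{definition}

\begin{lemma}\label{lem_wide}
AF local integral current spaces are wide at infinity.
\end{lemma}
\begin{proof}
Fix a large $L_0$, and let $\mathcal U=K\cup\{|x|<L\}$ with $L\geq2L_0$. On the annulus $\{L_0<|x|<L\}$ a part has an integer multiplicity $\theta$ with $|\theta|+|1-\theta|=1$. So it is given by a set, whose relative Euclidean perimeter is at most $CA$. These annuli satisfy the relative isoperimetric inequality with a constant independent of $L$. We may therefore take $V=CA^{n/(n-1)}+\|T\|(K\cup\{|x|\leq L_0\})$.
\end{proof}

\section{Charts of controlled energy}\label{sec_charts}

\begin{definition}
Let $(M,g)$ be AF with $R_g\geq0$. A \emph{chart} consists of a locally Lipschitz function $q:\R^n\to[0,1]$ tending to zero at infinity and a diffeomorphism $\Phi$ from $O=\{q<1\}$ onto an open subset of $M$. We require that $\Phi$ gives AF coordinates of decay rate $n-2$ near infinity, and that $|\Phi^*g-\delta|\leq q/10$ on $O$. We identify $O$ with $\Phi(O)$ and write $g$ for $\Phi^*g$. The \emph{energy density} of the chart is
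$$e=|\nabla q|^2+\chi_O\left(|\partial g|^2+R_g\right).$$
\end{definition}

\begin{prop}\label{prop_chart}
A harmonically flat AF manifold with $R_g\geq0$ and mass $m$ has a chart with $\int_{\R^n}e\leq C(n)m$.
\end{prop}

\begin{proof}
The argument up to \eqref{eq_Q} is that of \cite{WZ}. Take $f_a$ from Theorem \ref{thm_WZ}, and set $\theta_a=(1+|df_a|^2)^{-1/2}$ and $g_a=\theta_a^{2/(n-1)}(g+df_a^2)$. The Gauss equation and the Jacobi equation for $\theta_a$ give
$$R_{g_a}=\theta_a^{-\frac2{n-1}}\Big(R_g+\theta_a^2|\nabla_g^2f_a|^2+\frac n{n-1}|d\log\theta_a|^2\Big),$$
with norms taken in $g+df_a^2$ \cite[section 4]{WZ}. This is nonnegative and $O(|x|^{2-2n})$. At infinity, $g_a$ is a fixed constant metric, plus $m$ times a fixed tensor homogeneous of degree $2-n$, plus $O_2(|x|^{5/4-n})$. After a linear change of coordinates it is thus AF, with mass at most $Cm$.

Let $\phi_a>0$ tend to $1$ at infinity and make $\phi_a^{4/(n-2)}g_a$ scalar-flat. The positive mass theorem for that metric and an integration by parts give
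$$\int_M\left(2\alpha|d\phi_a|^2_{g_a}+R_{g_a}\phi_a^2\right)dV_{g_a}\leq2(n-1)\omega\,\madm(M,g_a)\leq Cm.$$
Put $F=\lambda_0^{-1}(f_1,\dots,f_n)$ and
$$Q=C_0\sum_a|1-\phi_a|+C_0\sum_{a,b}|\langle dF_a,dF_b\rangle_g-\delta_{ab}|.$$
For $C_0=C_0(n)$ large, $F$ is a local diffeomorphism on $\{Q<2\}$, where $\phi_a\geq\frac12$ and $|g-\delta|\leq Q/10$ in the coordinates $F$. The metrics $g_a$ and $g$ are uniformly equivalent there, so
\begin{equation}\label{eq_Q}
\int_{\{Q<1\}}\left(|dQ|^2+|\nabla_g^2F|^2+R_g\right)dV_g\leq Cm.
\end{equation}

It remains to select one sheet of $F$. Since $F$ is proper, each fiber meets $\{Q\leq1\}$ in a finite set. Let $\ell_1(x)\geq\ell_2(x)$ be the two largest values of $(1-Q)_+$ on $F^{-1}(x)$, counted with multiplicity and padded with zeros. Near any point of $\R^n$, finitely many smooth local inverses of $F$ account for all preimages in $\{Q<1\}$. Hence $\ell_1$ and $\ell_2$ are locally Lipschitz, and $\int|\nabla\ell_i|^2\leq Cm$ by \eqref{eq_Q} and the area formula.

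Set $q=1-\ell_1+\ell_2$. If $q(x)<1$, the value $\ell_1(x)$ is attained at a single point $\Phi(x)$, and the same local inverse attains the maximum near $x$. So $\Phi$ is smooth, $F\circ\Phi$ is the identity, and $Q\circ\Phi=1-\ell_1\leq q$. Near infinity the fibers of $F$ are single points, and $q=Q\circ\Phi\to0$. Finally $|\partial g|\leq C|\nabla_g^2F|$, so \eqref{eq_Q} bounds the energy.
\end{proof}

Suppose $\xi\geq0$ is locally Lipschitz on $\R^n$, tends to zero at infinity, and has $\int|\nabla\xi|^2\leq\eps$. By the Sobolev inequality, $\|\xi\|_{2^*}\leq C\sqrt\eps$. Hence for $t>0$,
\begin{equation}\label{eq_small}
|\{\xi\geq t\}|\leq C(\eps/t^2)^{\frac n{n-2}},\qquad\frac1t\int_{\{\xi\geq t\}}|\nabla\xi|\leq C(\eps/t^2)^{\frac{n-1}{n-2}}.
\end{equation}
By the coarea formula, the last quantity also bounds the perimeter of $\{\xi<t'\}$ for some $t'\in(t,2t)$.

Given a chart, let $\eta\in[0,1]$ be a fixed smooth function of $q$ that equals $1$ for $q\leq\frac12$ and $0$ for $q\geq\frac34$. Note that $1-\eta\leq4q^2$ and $|\nabla\eta|\leq Cq|\nabla q|$. Define, on all of $\R^n$,
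$$h=\eta(g-\delta),\qquad J^a=\eta\,g^{ab}g^{cd}(\partial_cg_{bd}-\partial_bg_{cd}),\qquad\sigma=\Div J.$$
Since $R_g=g^{ab}g^{cd}(\partial_a\partial_cg_{bd}-\partial_a\partial_bg_{cd})+O(|\partial g|^2)$, we have
\begin{equation}\label{eq_h}
|h|\leq q/10,\qquad|\nabla h|^2+|\sigma|\leq Ce,\qquad|U(h)-J|\leq Cq\sqrt e.
\end{equation}
To \emph{rescale by $\rho$ about $x_0$} is to replace $g$ by $\rho^{-2}g$ and to compose $q$ and $\Phi$ with $x\mapsto x_0+\rho x$. This multiplies the mass, and the integrals of $e$ and $\sigma$ over corresponding sets, by $\rho^{2-n}$.

\section{Area and volume of nearly round sets}\label{sec_round}

In this section and the next, the index of a sequence is suppressed, and $o(\cdot)$ refers to the limit along the sequence.

\subsection{Concentrating sequences}
\begin{definition}
A sequence of AF manifolds with $R_g\geq0$, equipped with charts and with positive numbers $\eps\to0$, \emph{concentrates at $y\in\R^n$ with flux $m_*\in\R$} if
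\begin{enumerate}
\item[(a)] $\int_{\R^n}e\leq C\eps$, and $e/\eps\to0$ in $L^1_{loc}(\R^n\setminus\{y\})$;
\item[(b)] $\eps^{-1}\int f\sigma\to2(n-1)\omega\,m_*f(y)$ for all $f\in C_c(\R^n)$.
\end{enumerate}
\end{definition}

Fix such a sequence. We call a sequence of functions or tensors $\xi$ \emph{null} if $\xi/\sqrt\eps\to0$ weakly in $H^1_{loc}(\R^n)$. By Rellich's theorem, this implies
\begin{equation}\label{eq_rellich}
\int_{B_L}\left(|\xi|^2+|\xi||\nabla\xi|\right)=o(\eps)\quad\text{for every }L.
\end{equation}
Both $q$ and $h$ are null, since any weak limit of $q/\sqrt\eps$ or $h/\sqrt\eps$ is constant and lies in $L^{2^*}$. Consequently $q^2/\eps\to0$ weakly in $L^{n/(n-2)}$, so
\begin{equation}\label{eq_qweight}
\|q\vartheta\|_2=o(\sqrt\eps)\quad\text{for each fixed }\vartheta\in L^n(\R^n).
\end{equation}
We call a vector field $Y$ a \emph{remainder} if $|Y|\leq qG$ with $\|G\|_2\leq C\sqrt\eps$. An example is $U(h)-J$. For a remainder,
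\begin{equation}\label{eq_rem}
\|Y\|_{\frac n{n-1}}\leq C\eps,\qquad\int|Y||\vartheta|=o(\eps)\quad\text{for each fixed }\vartheta\in L^n(\R^n).
\end{equation}

\subsection{Nearly round sets}
Sets $E\subset\R^n$ in this section have finite volume and perimeter.

\begin{lemma}\label{lem_hull}
Let $g'$ be a continuous metric on $\R^n$ with $\Lambda^{-1}\delta\leq g'\leq\Lambda\delta$. Every set $E_0$ is contained in a set $E$ such that $|\pd E|_{g'}\leq|\pd E_0|_{g'}$ and
\begin{equation}\label{eq_trace}
\int_{\pd E}|f|\leq C(n,\Lambda)\int_{\R^n}|\nabla f|\qquad\text{for all }f\in C_c(\R^n)\cap W^{1,1}.
\end{equation}
\end{lemma}
\begin{proof}
Minimize the $g'$-perimeter among sets of finite volume containing $E_0$. The isoperimetric inequality bounds the volumes of a minimizing sequence, so a minimizer $E$ exists. Comparison with $E\cup\{|f|>t\}$ bounds the area of $\pd E\cap\{|f|>t\}$ by $C|\pd\{|f|>t\}|$. Now integrate in $t$.
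\end{proof}

If $k$ is locally Lipschitz and tends to zero at infinity, we may apply \eqref{eq_trace} to $(|k|^\alpha-t)_+$ and let $t\to0$. Since $2(\alpha-1)=2^*$, this gives
\begin{equation}\label{eq_gtrace}
\|k\|_{L^\alpha(\pd E)}\leq C\|\nabla k\|_2.
\end{equation}
We measure the distance from $E$ to the unit ball by
$$\beta=\beta(E)=\int_{\pd E}\min\{|\nu-x|^2,1\}.$$
Note that $|\nu-x|\geq\big||x|-1\big|$. If $|B_{1/2}\setminus E|\leq\frac12|B_{1/2}|$, the relative isoperimetric inequalities inside $B_{1/2}$ and outside $B_2$ therefore give
\begin{equation}\label{eq_far}
|B_{1/2}\setminus E|+|E\setminus B_2|\leq C\beta^{\frac n{n-1}}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 3.6]{Yu}}]\label{lem_FJ}
After the translation in Theorem \ref{thm_FJ}, $\beta(E)\leq C(|\pd E|-\omega)$.
\end{lemma}
\begin{proof}
Let $\hat x=x/|x|$ and $\zeta=\min\{(|x|-1)^2,1\}$. The divergence theorem and $|E|=|B|$ give
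\begin{align*}
\frac12\int_{\pd E}|\nu-\hat x|^2&=|\pd E|-\omega+(n-1)\int_{E\triangle B}\big|1-|x|^{-1}\big|,\\
\int_{\pd E}\zeta&=\frac12\int_{\pd E}\zeta|\nu-\hat x|^2+\int(\chi_E-\chi_B)\Div(\zeta\hat x).
\end{align*}
Since $|\Div(\zeta\hat x)|\leq C\big|1-|x|^{-1}\big|$, it follows that $\int_{\pd E}\zeta\leq C\int_{\pd E}|\nu-\hat x|^2$. The integrand of $\beta$ is at most $2|\nu-\hat x|^2+2\zeta$.
\end{proof}

A sequence of sets $E$ is \emph{nearly round} if it satisfies \eqref{eq_trace} with a uniform constant, $|B_{1/2}\setminus E|\to0$, and $\beta\to0$. The next proposition says that the effect of the metric on such a set can be computed on the unit ball.

\begin{prop}\label{prop_round}
Let $E$ be nearly round.
\begin{enumerate}
\item[(a)] $|E|_{\delta+h}=|E|+\frac12\int_B\tr h+o(\eps+\beta)$.
\item[(b)] Let $k$ be a null sequence of uniformly bounded, locally Lipschitz symmetric tensors that tend to zero at infinity, with $\|\nabla k\|_2\leq C\sqrt\eps$. Suppose that on $\mathcal A=\{\frac12<|x|<3\}$,
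\begin{equation}\label{eq_structure}
\Div U(k)=G+\sigma'+\Div Y,\qquad\|G\|^2_2+\|\sigma'\|_1+\|Y\|_{\frac n{n-1}}\leq C\eps.
\end{equation}
Then $\int_{\pd E}|k|^2=o(\eps+\beta)$. For any fixed smooth bounded function $w$ with $w=1$ on $\Sp$,
$$\int_{\pd E}w\,(\tr k-k(\nu,\nu))=\int_{\Sp}(\tr k-k(x,x))+o(\eps+\beta).$$
\end{enumerate}
\end{prop}

By \eqref{eq_h} and \eqref{eq_rem}, part (b) applies to $k=h$, with $G=0$.

\begin{proof}
We first claim that
\begin{equation}\label{eq_height}
\int_{(E\triangle B)\cap B_3}\big||x|-1\big|\leq C\beta.
\end{equation}
Take a Lipschitz vector field equal to $\min\{(|x|-1)^2,4\}\,x/|x|^n$ outside $B_{1/2}$. It vanishes on $\Sp$, and its flux through $\pd E$ is at most $C\beta$. Its divergence is $2(|x|-1)|x|^{1-n}$ on $\mathcal A$ and zero outside $B_3$. The divergence theorem and \eqref{eq_far} give the claim. In particular $|E\triangle B|\to0$.

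Next, for null $\xi$ (continuous, in the first statement),
\begin{equation}\label{eq_null}
\int_{\pd E\cap B_3}|\xi|^2=o(\eps),\qquad\int_{(E\triangle B)\cap B_3}|\xi|=o(\eps+\beta).
\end{equation}
The first follows from \eqref{eq_trace} and \eqref{eq_rellich}. In the second, $B_{1/2}$ contributes $o(\sqrt\eps)\sqrt\beta$ by \eqref{eq_far}. For $\theta\in\Sp$, let $\xi^*(\theta)$ be the supremum of $|\xi|$ on the radial segment of $\mathcal A$ through $\theta$. For any $\gamma>0$,
$$\int_{\mathcal A}\Big(|\xi|-\gamma\big||x|-1\big|\Big)_+\leq\frac C\gamma\int_{\Sp}(\xi^*)^2\leq\frac C\gamma\int_{\mathcal A}\left(|\xi|^2+|\xi||\nabla\xi|\right).$$
By \eqref{eq_height}, the contribution of $\mathcal A$ is thus at most $C\gamma\beta+o(\eps)/\gamma$. As $\gamma$ is arbitrary, \eqref{eq_null} follows.

Part (a) follows from \eqref{eq_rellich}, \eqref{eq_null}, and
$$\int_{E\setminus B_3}|h|\leq\|h\|_{2^*}|E\setminus B_3|^{\frac{n+2}{2n}}\leq C\sqrt\eps\,\beta^{\frac{n+2}{2(n-1)}}=o(\eps+\beta).$$

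For (b), the portion of $\pd E$ outside $\{\frac34\leq|x|\leq2\}$ has area at most $16\beta$. By \eqref{eq_gtrace}, the integral of $|k|$ over it is at most $C\sqrt\eps\,\beta^{1-1/\alpha}$, which is $o(\eps+\beta)$ because $\alpha>2$. With \eqref{eq_null} this proves the first assertion. It also lets us multiply $k$ by $w$ and by a cutoff function, which preserves \eqref{eq_structure}. We may therefore assume that $w=1$ and that $k,G,\sigma',Y$ are supported in a fixed compact subset of $\mathcal A$.

Now $\tr k-k(\nu,\nu)$ differs from $((\tr k)x-kx)\cdot\nu$ by $O(|k||\nu-x|)$, whose integral is $o(\eps+\beta)$. Moreover,
\begin{equation}\label{eq_div}
\Div((\tr k)x-kx)=(n-1)\tr k-x\cdot U(k).
\end{equation}
By \eqref{eq_null}, it remains to show that $\int(\chi_E-\chi_B)\,\zeta x\cdot U(k)=o(\eps+\beta)$, where $\zeta\in C_c^\infty(\mathcal A)$ is radial and equals $1$ on the support of $k$. Let $\Gamma$ be the fundamental solution of $\Delta$, and write $U=U(k)$ as
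$$U=\nabla\Gamma*G+\nabla\Gamma*(\sigma'+\Div Y)+\Div\Theta,\qquad\Theta_{ab}=\Gamma*(\partial_bU_a-\partial_aU_b).$$
By \eqref{eq_structure}, $G/\sqrt\eps$ tends to zero as a distribution, hence weakly in $L^2$. So the first term is null, and \eqref{eq_null} applies. The second term is $O(\eps)$ in $L^p(B_3)$ for $1<p<\frac n{n-1}$, by the Young and Calder\'on--Zygmund inequalities. It contributes $o(\eps)$ because $|E\triangle B|\to0$. Finally, $\Theta$ is a combination of second derivatives of $\Gamma*k$, so it is continuous and null. It is also antisymmetric, so $\zeta x_a\partial_b\Theta_{ab}=\partial_b(\zeta x_a\Theta_{ab})$. The third term therefore contributes
$$\int_{\pd E}\zeta\,\Theta(x,\nu)=\int_{\pd E}\zeta\,\Theta(x-\nu,\nu)=o(\sqrt\eps)\sqrt\beta.$$
This proves (b).
\end{proof}

\section{The flux is bounded by the mass}\label{sec_flux}

\begin{prop}\label{prop_flux}
If a sequence concentrates with flux $m_*$, and $\madm(M,g)\leq(m+o(1))\eps$, then $m_*\leq m$.
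\end{prop}

We translate so that $y=0$. Fix a smooth radial function $u_0\geq1$ with
$$u_0=1\ \text{ on }B_{1/8},\qquad u_0=1+|x|^{2-n}\ \text{ outside }B_{1/4}.$$
Outside $B_{1/4}$, the metric $u_0^{4/(n-2)}\delta$ is Schwarzschild of mass $2$, with minimal sphere $\Sp$. We will transplant $u_0$ to $M$. It is important that $u_0$ takes the same value near the origin as at infinity, because $M\setminus O$ might join these two regions and carry flux between them. The price is that $u_0$ is not superharmonic, so we must show that the horizon covers the negative scalar curvature.

We begin with two lemmas. Put $w=(u_0/2)^\alpha$.

\begin{lemma}\label{lem_calib}
There are $\tau_0,c>0$ such that $\int_{\pd E}w\geq\omega+c\beta(E)$ whenever $E\subset\R^n$ has finite volume and perimeter and $|B_{1/2}\setminus E|\leq\tau_0$.
\end{lemma}
\begin{proof}
Let $X=x/|x|^n$ outside $B_{1/2}$. By the arithmetic-geometric mean inequality, $w-|X|\geq c\min\{(|x|-1)^2,1\}$ there. Extend $X$ to a Lipschitz field with $|X|<w$ on $\bar B_{1/2}$. After decreasing $c$, we have $w-X\cdot\nu\geq2c\min\{|\nu-x|^2,1\}$ for all $x$ and all unit vectors $\nu$. Also
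$$\int_{\pd E}X\cdot\nu=\omega-\int_{B_{1/2}\setminus E}\Div X\geq\omega-C\tau_0^{1/n}\beta$$
by \eqref{eq_far}, if $\tau_0\leq\frac12|B_{1/2}|$. Take $\tau_0$ small.
\end{proof}

For $E\subset M$ we write $B_{1/2}\setminus E$ for $B_{1/2}\setminus\Phi^{-1}(E)$.

\begin{lemma}\label{lem_cover}
Given $\Lambda\geq1$, there are $\tau>0$ and open sets $K\subset B_{1/3}\cap\{q<\frac12\}$ with $|B_{1/3}\setminus K|=o(\eps)$ such that the following holds. If $E\subset M$ is outward-minimizing for an AF metric $\tilde g$ with $\Lambda^{-1}g\leq\tilde g\leq\Lambda g$, and $|B_{1/2}\setminus E|\leq\tau$, then $E$ contains almost all of $K$.
\end{lemma}
\begin{proof}
For a constant $\gamma>0$ to be chosen, let $K$ consist of the $x\in B_{1/3}$ with $q(x)<\frac12$ and
$$s^{1-n}\int_{B_s(x)}|\nabla\eta|+s^{-n}\big|B_s(x)\cap\{q\geq\tfrac12\}\big|<\gamma\qquad\text{for all }s\in(0,\tfrac16].$$
The left side is continuous and vanishes for small $s$, locally uniformly in $x$, so $K$ is open. By the Vitali covering lemma and \eqref{eq_small},
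$$|B_{1/3}\setminus K|\leq C_\gamma\Big(\int|\nabla\eta|\Big)^{\frac n{n-1}}+C_\gamma|\{q\geq\tfrac12\}|\leq C_\gamma\eps^{\frac n{n-2}}.$$

Let $H=\R^n\setminus\Phi^{-1}(E)$, and let $\zeta\geq0$ be Lipschitz with compact support in $O$. Compare $E$ with $E\cup\{\zeta>t\}$. For almost every $t$, this bounds the perimeter of $H\cap\{\zeta>t\}$ by $C$ times the area of $H\cap\{\zeta=t\}$. The isoperimetric inequality and the coarea formula then give
$$\|\zeta\chi_H\|_{\frac n{n-1}}\leq C\int_H|\nabla\zeta|.$$
Let $x\in K$ and $\theta(s)=s^{-n}|H\cap B_s(x)|$. Taking $\zeta$ to be $\eta$ times a cutoff function for $B_{s/2}(x)$ in $B_s(x)$, we get
$$\theta(s/2)\leq C_1(\theta(s)+\gamma)^{\frac n{n-1}}+\gamma\qquad(s\leq\tfrac16),$$
where $C_1=C_1(n,\Lambda)$. Choose $\gamma$ with $C_1(3\gamma)^{n/(n-1)}\leq\gamma$ and $2\gamma<|B|$, and let $\tau=2\gamma\cdot6^{-n}$. By induction $\theta(2^{-i}/6)\leq2\gamma$ for all $i\geq0$. So no point of $K$ is a density point of $H$.
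\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flux}]
\emph{Step 1: the conformal factor.} Fix $\lambda>0$ with $u_0-\lambda^{-1}\Delta u_0\geq\frac12$, and write $A=\sqrt{\det g}\,g^{-1}$ on $O$. For $\kappa\in C_c^\infty(O)$ with $0\leq\kappa\leq1$, let $u$ be the function on $M$ that tends to $1$ at infinity, is harmonic off the support of $\kappa$, and satisfies
\begin{equation}\label{eq_u}
\Div(A\nabla u)=\kappa\big(\Delta u_0+\lambda(u-u_0)\big)\quad\text{on }O.
\end{equation}
This linear problem is uniquely solvable since $\lambda\kappa\geq0$. By the maximum principle $\frac12\leq u\leq C$, independently of $\kappa$. So $\tilde g=u^{4/(n-2)}g$ satisfies $\Lambda^{-1}g\leq\tilde g\leq\Lambda g$ for a fixed $\Lambda$. Take $\tau\leq\tau_0/2$ and $K$ from Lemma \ref{lem_cover}, and choose $\kappa$ supported in $K$ with $\int_{B_{1/3}}(1-\kappa)=o(\eps)$. Writing $u=1+\fa|x|^{2-n}+\cdots$, we have
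\begin{equation}\label{eq_newmass}
\madm(M,\tilde g)\leq2\fa+m\eps+o(\eps).
\end{equation}

Let $\psi=1+\eta(u_0-1)$, extended by $1$ to $M$, and let $z=u-\psi$. This function is uniformly bounded, and equals $u-u_0$ on $K$. By \eqref{eq_qweight}, $\|q\nabla u_0\|_2=o(\sqrt\eps)$. Also $\|(u_0-1)\nabla\eta\|_2=o(\sqrt\eps)$, because $u_0-1$ vanishes near $0$ and tends to zero at infinity. Therefore $\|A\nabla\psi-\eta\nabla u_0\|_{L^2(O)}=o(\sqrt\eps)$. Testing the equation for $u$ with $z$ and discarding $-\lambda\int\kappa z^2$ gives
$$\int_M|dz|^2dV_g\leq\int(\eta-\kappa)z\Delta u_0+\int z\nabla u_0\cdot\nabla\eta-\int_O(A\nabla\psi-\eta\nabla u_0)\cdot\nabla z.$$
The first term is $o(\eps)$ by the choice of $\kappa$. So is the second, since $\int|\nabla\eta|=o(\eps)$ by \eqref{eq_small}. We conclude that
\begin{equation}\label{eq_z}
\int_M|dz|^2dV_g=o(\eps),\qquad\|A\nabla u-\nabla u_0\|_{L^2(O)}=o(\sqrt\eps).
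\end{equation}

Define $v=\eta z$ on $\R^n$. In $\nabla v=\eta\nabla z+z\nabla\eta$, the first term is $o(\sqrt\eps)$ in $L^2$, and the second is $O(\sqrt\eps)$ in $L^2$ and $o(\eps)$ in $L^1$. As $v$ tends to zero at infinity, it is null. Next consider the vector field $\Psi=\nabla u_0+\eta(A\nabla u-\nabla u_0)$. Outside $B_{1/2}$,
\begin{equation}\label{eq_leak}
\Div\Psi=\nabla\eta\cdot(A\nabla u-\nabla u_0),\quad\text{which is $o(\eps)$ in $L^1$}
\end{equation}
by \eqref{eq_z}. Substituting $u=\psi+z$ and $\eta(A-I)=\frac12(\tr h)I-h+O(q^2)$, we find
\begin{equation}\label{eq_Psi}
\Psi=\nabla u_0+\nabla v+\big(\tfrac12(\tr h)I-h\big)\nabla u_0+Y,
\end{equation}
where $|Y|\leq Cq(\chi_O|\nabla z|+|\nabla q|+q|\nabla u_0|)$. Thus $Y$ is a remainder. Since $\Div U(v\delta)=(1-n)\Delta v$, equations \eqref{eq_leak} and \eqref{eq_Psi} show that Proposition \ref{prop_round}(b) applies to $k=v\delta$.

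\smallskip
\emph{Step 2: the horizon.} Let $g^*=(u_0+v)^{4/(n-2)}(\delta+h)$. This continuous metric is uniformly equivalent to $\delta$, since
$$u_0+v=(1-\eta^2)(u_0-1)+1-\eta+\eta u\geq\tfrac12.$$
By \eqref{eq_small}, we can choose $t\to0$ slowly so that $D=\{q+|v|<t\}$ has $|\pd D|=o(\eps)$ and $|\R^n\setminus D|\to0$. On $\bar D$ we have $g^*=\tilde g$, and this metric is within a factor $1+o(1)$ of $u_0^{4/(n-2)}\delta$.

Let $E$ minimize the $\tilde g$-perimeter among bounded subsets of $M$ with $|B_{1/2}\setminus E|\leq\tau$. It is outward-minimizing, because enlarging a set preserves the constraint. Using $B\cap D$ as a competitor, we see that $E_0=E\cap D\subset\R^n$ satisfies
\begin{equation}\label{eq_E0}
|\pd E_0|_{g^*}\leq|\pd E|_{\tilde g}+o(\eps)\leq2^\alpha\omega+o(1).
\end{equation}
Hence $\int_{\pd E_0}w\leq\omega+o(1)$. Lemma \ref{lem_calib} and \eqref{eq_far} give $|B_{1/2}\setminus E_0|\to0$. The constraint on $E$ is therefore eventually inactive, and $E$ is a horizon for $\tilde g$. By Lemma \ref{lem_cover} it contains $K$, so $u$ is harmonic and $R_{\tilde g}\geq0$ outside $E$. Theorem \ref{thm_penrose} and \eqref{eq_newmass} give
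\begin{equation}\label{eq_upper}
\frac12\Big(\frac{|\pd E|_{\tilde g}}\omega\Big)^{2/\alpha}\leq2\fa+m\eps+o(\eps).
\end{equation}

\emph{Step 3: the area of the horizon.} Apply Lemma \ref{lem_hull} to $E_0$ and $g^*$, and call the result $E_1$. By \eqref{eq_gtrace} and \eqref{eq_E0}, $\int_{\pd E_1}w\leq\omega+o(1)$, so $E_1$ is nearly round by Lemma \ref{lem_calib}. The area element of $g^*$ is
$$2^\alpha w\Big(1+\tfrac12(\tr h-h(\nu,\nu))+\alpha\frac v{u_0}+O(|h|^2+v^2)\Big).$$
Let $a(r)$, $b(r)$, $\bar v(r)$ be the averages over $\partial B_r$ of $h(\partial_r,\partial_r)$, $\tr h-h(\partial_r,\partial_r)$, and $v$. We apply Proposition \ref{prop_round}(b) to $h$ with weight $w$, and to $v\delta$ with weight $2w/u_0$. The term $c\beta$ in Lemma \ref{lem_calib} absorbs the errors $o(\beta)$, and \eqref{eq_E0} yields
\begin{equation}\label{eq_lower}
|\pd E|_{\tilde g}\geq2^\alpha\omega\Big(1+\frac\alpha2\Big(\bar v(1)+\frac{b(1)}\alpha\Big)\Big)+o(\eps).
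\end{equation}

\emph{Step 4: two flux identities.} Put $\mathcal I=\int_1^\infty r^{1-n}(b-a)\,dr$. By \eqref{eq_leak}, the flux of $\Psi$ through $\partial B_r$ is $-(n-2)\omega\fa+o(\eps)$, uniformly for $r\geq1$. Divide by $\omega r^{n-1}$, insert \eqref{eq_Psi}, and integrate over $r\geq1$. The term $Y$ contributes $o(\eps)$ by \eqref{eq_rem}, since $|x|^{1-n}\in L^n(\R^n\setminus B)$. The result is
$$\bar v(1)=\fa-1-\frac{n-2}2\,\mathcal I+o(\eps).$$

The average of $U(h)\cdot\partial_r$ over $\partial B_r$ is $-b'+((n-1)a-b)/r$. Multiplied by $r^{2-n}$, this becomes $-(r^{2-n}b)'-(n-1)r^{1-n}(b-a)$. We integrate over $r\geq1$ and use \eqref{eq_rem} to replace $U(h)$ by $J$:
$$b(1)-(n-1)\mathcal I=\frac1\omega\int_1^\infty r^{3-2n}\int_{B_r}\sigma\;dr+o(\eps)=\frac{n-1}{n-2}\,m_*\eps+o(\eps).$$
The last step is dominated convergence. Eliminating $\mathcal I$,
$$\bar v(1)+\frac{b(1)}\alpha=\fa-1+\frac{m_*\eps}2+o(\eps).$$
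The left side is $o(\sqrt\eps)$, because $v$ and $h$ are null. So \eqref{eq_lower} gives
$$\frac12\Big(\frac{|\pd E|_{\tilde g}}\omega\Big)^{2/\alpha}\geq2\fa+m_*\eps+o(\eps).$$
Comparison with \eqref{eq_upper} proves $m_*\leq m$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec_thm3}

By the density theorem we may assume that each $g_j$ is harmonically flat. Indeed, after changing the metrics by factors tending to $1$, the old value of $\liminf_j\mathcal V_j(r)$ is at most the new value of $\liminf_j\mathcal V_j(r')$ for every $r'>r$.

Take charts from Proposition \ref{prop_chart}. By \eqref{eq_small} there are $t_j\in(\frac14,\frac12)$ such that $D_j=\{q_j<t_j\}$ has perimeter at most $C\madm(M_j,g_j)^{(n-1)/(n-2)}$. Let $W_j=M_j\setminus D_j$, a bounded set. Note that $g_j=\delta+h_j$ on $\bar D_j$.

Suppose the conclusion fails. Then there are $\gamma>0$ and $r_i\to\infty$ such that, for each $i$ and all large $j$, $\mathcal V_j(r_i)>\frac\omega nr_i^n+\frac\omega2(m+\gamma)r_i^2$. We intersect a suitable set with $D_j$ and apply Lemma \ref{lem_hull}. This gives $E_{ij}\subset\R^n$ satisfying \eqref{eq_trace} and
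\begin{equation}\label{eq_contra}
|E_{ij}|_{\delta+h_j}\geq\frac\omega nr_i^n+\frac\omega2(m+\gamma)r_i^2,\qquad|\pd E_{ij}|_{\delta+h_j}\leq\omega r_i^{n-1}+C.
\end{equation}
Define $\rho_{ij}$ by $|E_{ij}|=|B_{\rho_{ij}}|$, and let $x_{ij}$ be the center given by Theorem \ref{thm_FJ}. By \eqref{eq_contra} and the isoperimetric inequality, $C^{-1}\leq\rho_{ij}/r_i\leq C$.

We next extract a concentrating sequence. Pass to a subsequence in $j$ such that, for every $i$, the measures $e_j(x_{ij}+\cdot)\,dx$ and $\sigma_j(x_{ij}+\cdot)\,dx$ converge against $C_c(\R^n)$, to $e^i$ and $\sigma^i$. Arrange also that each difference $x_{ij}-x_{i'j}$ either converges or tends to infinity, and call $i$ and $i'$ equivalent in the first case.

If there are infinitely many classes, keep one index from each. Then $\sum_ie^i(\R^n)\leq Cm$, so $e^i(\R^n)\to0$. Choose $j=j(i)\geq i$ such that the integral of $e_j$ over $B_{ir_i}(x_{ij})$ is at most $e^i(\R^n)+1/i$.

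Otherwise, keep one infinite class, which we may assume contains the index $1$. Let $L_i=ir_i+\sup_j|x_{ij}-x_{1j}|$. Choose $j=j(i)\geq i$ such that the integral of $e_j$ over $B_{L_i}(x_{1j})$ is at most $e^1(\R^n)+1/i$. The restrictions of $e_j$ to these balls, recentered at $x_{1j}$, are then tight. The same holds for $\sigma_j$, since $|\sigma_j|\leq Ce_j$.

Now rescale $M_{j(i)}$ by $\rho_{ij}$ about $x_{ij}$, and put $\eps=\rho_{ij}^{2-n}$. In the first case $e/\eps\to0$ in $L^1_{loc}(\R^n)$. In the second case the same is true if $(x_{1j}-x_{ij})/\rho_{ij}\to\infty$. If instead a subsequence of these points converges to $y$, then $e/\eps$ and $\sigma/\eps$ converge to multiples of the Dirac measure at $y$. In every case we obtain a sequence concentrating at some $y$ with some flux $m_*$, possibly zero. Its masses are $(m+o(1))\eps$, so $m_*\leq m$ by Proposition \ref{prop_flux}.

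Let $E$ be the rescaled sets and $t=r_i/\rho_{ij}$. Then $|E|=\omega/n$, and \eqref{eq_contra} becomes
\begin{equation}\label{eq_contra2}
|E|_{\delta+h}\geq\frac\omega nt^n+\frac\omega2(m+\gamma)t^2\eps,\qquad|\pd E|_{\delta+h}\leq\omega t^{n-1}+o(\eps).
\end{equation}
Since $\|h\|_{2^*}\to0$, the first inequality gives $t\leq1+o(1)$. By \eqref{eq_gtrace}, the second gives $\omega\leq|\pd E|\leq\omega t^{n-1}+o(1)$. So $t\to1$ and $|\pd E|\to\omega$, and $E$ is nearly round by Theorem \ref{thm_FJ} and Lemma \ref{lem_FJ}. Proposition \ref{prop_round} and \eqref{eq_div} yield
$$(n-1)|E|_{\delta+h}-|\pd E|_{\delta+h}=-\frac\omega n-(|\pd E|-\omega)+\frac12\int_Bx\cdot U(h)+o(\eps+\beta).$$
By \eqref{eq_rem} and an integration by parts,
$$\int_Bx\cdot U(h)=\frac12\int_B(1-|x|^2)\sigma+o(\eps)=(n-1)\omega\,m_*(1-|y|^2)_+\,\eps+o(\eps).$$
We have $m_*(1-|y|^2)_+\leq m$, because $m_*\leq m$ and $m\geq0$. By Lemma \ref{lem_FJ}, the deficit $|\pd E|-\omega$ absorbs $o(\beta)$. Hence
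$$(n-1)|E|_{\delta+h}-|\pd E|_{\delta+h}\leq-\frac\omega n+\frac{(n-1)\omega}2\,m\eps+o(\eps).$$
On the other hand, $\frac{n-1}nt^n-t^{n-1}\geq-\frac1n$ for all $t>0$. So \eqref{eq_contra2} gives the opposite inequality with $m+\gamma$ in place of $m$, a contradiction. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec_thm1}

Assume the hypotheses of Theorem \ref{thm1}. We need to transfer regions from $N$ to $M_j$, and to show that they lose only a bounded volume to $W_j$. The first lemma replaces the perimeter convergence argument of \cite[section 5]{JL}. A similar device is used for capacity in \cite{JPP}.

\begin{lemma}\label{lem_transfer}
Let $\Omega\subset X$ be a bounded Borel set with $P(\Omega)<P_0$. There is $R$ such that, for all large $j$, some $\Omega_j\subset B(p_j,R)$ has $|\pd\Omega_j|\leq P_0$ and $|\Omega_j|\geq\|T\|(\Omega)-1$.
\end{lemma}
\begin{proof}
Choose $\gamma\in(0,1)$ with $P(\Omega)<(1-\gamma)P_0$. There is a Lipschitz function $f:X\to[0,1]$ of bounded support with
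$$\int\lip f\,d\|T\|<(1-\gamma)P_0,\qquad\|T\|(\{f>1-\gamma\})>\|T\|(\Omega)-1.$$
Take an admissible $R$ such that $f$ is supported in $B(o,R-3)$. By \cite[Theorem 1.1]{DGP}, a real Lipschitz function on a subset of a metric space has a Lipschitz extension with the same value of $\lip$ at each point of the subset. Extend $f$ in this way from $B(o,R)$ to $Z$. After truncating and multiplying by a cutoff function, the extension takes values in $[0,1]$ and vanishes at distance $R-1$ or more from $o$. Its restriction $f_j$ to $B(p_j,R)$ has compact support for large $j$.

Since $\lip f$ is bounded and upper semicontinuous on $Z$, \eqref{eq_weak} gives, for large $j$,
$$\int_{M_j}|df_j|<(1-\gamma)P_0,\qquad|\{f_j>1-\gamma\}|>\|T\|(\Omega)-1.$$
By the coarea formula, we may take $\Omega_j=\{f_j>t_j\}$ for some $t_j\in(0,1-\gamma)$.
\end{proof}

\begin{lemma}\label{lem_parts}
Let $R>2$ be admissible, and let $E_j\subset M_j$ have $|\pd E_j|\leq A$. Along a subsequence, there is a part $S$ of $T$ with $\|\partial S\|(B(o,R-2))\leq A$ such that
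$$\int_{E_j}\zeta(d(p_j,\cdot))\,dV_{g_j}\to\int_X\zeta(d(o,\cdot))\,d\|S\|$$
for every continuous $\zeta$ that vanishes on $[R-2,\infty)$.
\end{lemma}
\begin{proof}
By the coarea formula, there are $s_j\in(R-1,R)$ for which the perimeters of $B(p_j,s_j)$ are bounded. The integral currents $S_j=T_j\rst(E_j\cap B(p_j,s_j))$ then have bounded mass and boundary mass.

Let $X'$ be the closure of $B(o,R)$, and let $Z'$ be the compact space of 1-Lipschitz functions $X'\to[0,2R]$ with the supremum distance. The map $\pi:Z\to Z'$ given by $\pi(z)=\min\{d(z,\cdot),2R\}$ is 1-Lipschitz. It is isometric on $X'$, which we identify with its image, and it preserves distances to $o$ up to $2R$. By the compactness and closure theorems \cite[Theorems 5.2 and 8.5]{AK}, a subsequence of $\pi_\#S_j$ converges weakly to an integral current $S$.

We may assume that $\pi_\#\|S_j\|$ and $\pi_\#\|T_j'-S_j\|$ converge weakly, to $\mu$ and $\mu'$. Then $\|S\|\leq\mu$ and $\|T'-S\|\leq\mu'$, while $\mu+\mu'=\|T'\|$ by \eqref{eq_weak}. As $\|T'\|\leq\|S\|+\|T'-S\|$, both inequalities are equalities. Thus $S$ is concentrated on $B(o,R)$, it is a part of $T$, and the stated convergence holds. For large $j$ the spheres $\partial B(p_j,s_j)$ lie at distance more than $R-2$ from $o$, so the bound on $\|\partial S\|$ follows from lower semicontinuity.
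\end{proof}

\begin{lemma}\label{lem_gap}
Let $A>0$, and take $V$ from Definition \ref{def_wide}. For each $R_0$ and all large $j$, every bounded set $E\subset M_j$ with $|\pd E|\leq A$ has $|E\cap B(p_j,R_0)|\leq V+1$.
\end{lemma}
\begin{proof}
Increase $R_0$ so that $\|T\|(B(o,R_0))>2V+3$. Take $\mathcal U\supset B(o,R_0+1)$ as in Definition \ref{def_wide}, and an admissible $R>R_0+3$ with $\mathcal U\subset B(o,R-2)$. Let $\zeta$ be a cutoff function equal to $1$ on $[0,R_0]$ and $0$ on $[R_0+1,\infty)$, and put $a_j(E)=\int_E\zeta(d(p_j,\cdot))\,dV_{g_j}$.

For large $j$, each set $E$ of perimeter at most $A$ has $a_j(E)<V+1$ or $a_j(M_j\setminus E)<V+1$. Otherwise Lemma \ref{lem_parts} would produce a part violating Definition \ref{def_wide}. Since $a_j(M_j)>2V+3$ for large $j$, it follows that
\begin{equation}\label{eq_gap}
a_j(E)\notin[V+1,V+2]\quad\text{whenever }|\pd E|\leq A.
\end{equation}
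Suppose some bounded set has $|\pd E|\leq A$ and $a_j(E)\geq V+2$, and let $E_0$ have least perimeter among such sets. If a bounded set $E'$ had smaller perimeter and $|E'\triangle E_0|<1$, then \eqref{eq_gap} would force $a_j(E')>V+2$, contradicting the choice of $E_0$. So $E_0$ is a horizon, contrary to hypothesis.
\end{proof}

We now prove Theorem \ref{thm1}. We may pass to a subsequence along which the masses converge to their lower limit $m$, and assume $m<\infty$. Take $W_j$ from Theorem \ref{thm3}. Let $A$ bound their perimeters, and let $V$ correspond to $A$.

Let $\Omega\subset X$ be a bounded Borel set with $P(\Omega)<\omega r^{n-1}$, and take $\Omega_j$ from Lemma \ref{lem_transfer} with $P_0=\omega r^{n-1}$. Lemma \ref{lem_gap} gives $|\Omega_j\cap W_j|\leq V+1$ for large $j$. Hence
$$\|T\|(\Omega)\leq\liminf_{j\to\infty}\mathcal V_j(r)+V+2.$$
By Theorem \ref{thm3}, for each $\gamma>0$ there is $r_0$, independent of $\Omega$, such that
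\begin{equation}\label{eq_final}
\|T\|(\Omega)\leq\frac\omega nr^n+\frac\omega2(m+\gamma)r^2\qquad\text{if }r\geq r_0\text{ and }P(\Omega)\leq\omega r^{n-1}.
\end{equation}
Along any exhaustion $\Omega_i$ the volumes tend to infinity, and by \eqref{eq_final} so do the perimeters. Thus $\miso(\Omega_i)\leq m+\gamma$ for large $i$, and $\miso(N)\leq m$. The last two assertions of the theorem follow from Lemma \ref{lem_wide} and \eqref{eq_iso_adm}. \qed

\begin{remark}\label{rmk}
None of the four hypotheses of Theorem \ref{thm1} can simply be dropped. For the scalar curvature and the horizons, see the examples in \cite{Jau}. For wideness, take rotationally symmetric manifolds of bounded mass with longer and longer almost cylindrical necks and no horizons, as in \cite{LS}. With base points in the middle of the necks they converge to a cylinder $\R\times S^{n-1}$, whose isoperimetric mass is infinite. For the volumes, see Theorem \ref{thm2}.

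Pointed $C^0$ Cheeger--Gromov convergence implies pointed $\VF$ convergence, by the homotopy argument at the end of the next section. So Theorem \ref{thm1} also extends \cite{JL0}, for manifolds without boundary, to all dimensions, and it removes the Schwarzschild asymptotics from \cite{Jau2}.

We do not claim that the term $o(r^2)$ in Theorem \ref{thm3} is independent of the sequence.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec_thm2}

We use the following form of the drawstring construction.

\begin{thm}[{\cite[Theorem 2.4]{KX}}]\label{thm_KX}
Let $\Sigma$ be a closed oriented submanifold of codimension two in an oriented Riemannian $n$-manifold $(M,g)$. Let $r$ be the distance to $\Sigma$ and $\pi$ the nearest-point projection. Near $\Sigma$, split $g=dr^2+\omega_\theta^2+g_{\mathcal H}$ into radial, angular, and horizontal parts. Given a smooth $v_0\leq0$ on $\Sigma$ and $\gamma>0$, there are $r_1<\gamma$ and a smooth metric $g'$ with $R_{g'}\geq R_g-\gamma$, equal to $g$ for $r\geq r_1$, and of the form
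$$g'=e^{-2(n-2)u}(dr^2+k^2\omega_\theta^2)+e^{2u}g_{\mathcal H}\qquad\text{for }r\leq r_1.$$
Here $1-r_1\leq k\leq1$, $v_0\circ\pi\leq u\leq0$, and $u=v_0$ on $\Sigma$. The level sets of $r$ with $0<r\leq r_1$ have positive $g'$-mean curvature.
\end{thm}

The statement in \cite{KX} is for connected $\Sigma$, and is applied to each component. Kazaras and Xu use many drawstrings to change the limiting distance on a closed manifold, following M.-C.~Lee and P.~Topping \cite{LT}, and they use one drawstring to build AF examples without minimal surfaces. We combine these two ideas.

Let $\Xi=(1+|x|^2)^{(2-n)/2}$, so that $0<\Xi\leq1$ and $\Delta\Xi<0$. For $0<s\leq1$ set
$$g^s=(1+s\Xi)^{\frac4{n-2}}\delta,\qquad g_\infty=\Big(\frac{1+\Xi}2\Big)^{\frac4{n-2}}\delta=e^{2f}\delta.$$
These are AF metrics of positive scalar curvature, with masses $2s$ and $\frac12$, and $f\leq0$ is bounded. By scaling and \eqref{eq_iso_adm}, it suffices to obtain $(\R^n,g_\infty)$ as the limit.

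Fix $j$ and a finite $\frac1j$-dense subset of $B_j$. Join each pair of its points by a minimizing $g_\infty$-geodesic. Since $n\geq3$, we can perturb these arcs to be disjoint and close them up to disjoint embedded circles. In a thin tubular neighborhood of each circle take a copy of $S^1\times S^{n-3}$, and let $\Sigma$ be the union of these. For each pair of points, $\Sigma$ then contains an arc whose endpoints are within $\frac1j$ of the pair and whose $g_\infty$-length exceeds their distance by at most $\frac1j$.

Choose $r_*>0$ such that, for all small $s$, the $g^s$-tubes about $\Sigma$ of radius at most $2r_*$ are embedded and strictly mean convex. Choose $s<\frac1j$ small, and then $\gamma<r_*$ small. Let $g_j$ be given by Theorem \ref{thm_KX} with $g=g^s$ and $v_0=f|_\Sigma$. Its mass is $2s$. Since $R_{g^s}>0$, for small $\gamma$ we have
$$R_{g_j}\geq0,\qquad\big(1-\tfrac1{2j}\big)g_\infty\leq g_j\leq C\delta,\qquad g_j=e^{2f}g^s\ \text{ on }T\Sigma,$$
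with $C$ independent of $j$. By the choice of $\Sigma$, the distance functions $d_j$ of $g_j$ converge locally uniformly to the distance function $d_\infty$ of $g_\infty$.

Suppose $g_j$ had a horizon $E$. By Theorem \ref{thm_penrose}, the minimal boundary $\partial\tilde E$ has area at most $\omega(4s)^{\alpha/2}$. It cannot lie in $\{r\leq2r_*\}$, by the maximum principle \cite{SolW} at a point where $r$ is largest. So it passes through the center of a ball of radius $r_*$ on which $g_j=g^s$. The monotonicity formula then bounds its area below by a positive constant independent of $s$ and $\gamma$. This is impossible if $s$ was chosen small enough.

It remains to check pointed $\F$ convergence. For almost every $R$, the balls $\Omega_j=B_{g_j}(0,R)$ all have finite perimeter. The ball $\Omega_\infty=B_{g_\infty}(0,R)$ is a round Euclidean ball, and $|\Omega_j\triangle\Omega_\infty|\to0$. Let $\bar B_L$ contain all these balls. Embed $(\bar B_L,d_j)$ isometrically in $Z=C(\bar B_L)$ by $\varphi_j(x)=d_j(x,\cdot)$, for $j\leq\infty$. These maps are uniformly Lipschitz for the Euclidean distance, and $\varphi_j\to\varphi_\infty$ uniformly. The linear homotopy between them shows that
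$$d_Z^F\big(\varphi_{j\#}[\Omega_j],\varphi_{\infty\#}[\Omega_\infty]\big)\leq C|\Omega_j\triangle\Omega_\infty|+C_R\sup_{\bar B_L}\|\varphi_j-\varphi_\infty\|\longrightarrow0,$$
where $d_Z^F$ is the flat distance and brackets denote currents of integration. The base points converge as well. \qed

\end{document}
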